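\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[top=2.5cm,left=2.3cm,right=2.3cm,bottom=2.5cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[Convergence of many interacting worlds]{Convergence of many interacting worlds\\ to the Schr\"odinger equation}
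\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall, Deckert and Wiseman proposed that the Schr\"odinger equation is the limit of a system of $N$ classical particles, called worlds, coupled by a universal interaction. We prove this on the torus of any dimension $d$. The interaction is the Fisher information of the empirical measure mollified at scale $\eps$ with a suitable kernel, as in the bohmion method. As long as the wave function does not vanish, the worlds follow the Bohmian trajectories, and the mollified density and current converge in $L^1$, at an algebraic rate. For worlds sampled from the Born distribution it suffices that $\eps\to0$ and $N\eps^{d+2}\to\infty$. The same is true for two-component wave functions if every world carries a classical spin. The spin also allows us to remove the restriction on zeros: every finite energy solution of the scalar equation is obtained in the limit, for all times, through nodes and vortices. The proof adapts a relative entropy method from smoothed particle hydrodynamics. Its main ingredient is a commutator estimate in $L^2$ weighted by the inverse of the mollified density.
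\end{abstract}

\keywords{many interacting worlds, bohmion method, Schr\"odinger equation, quantum hydrodynamics, Bohmian trajectories, relative entropy method, particle approximations, commutator estimates}
\subjclass[2020]{35Q41, 81Q65, 65M75, 76Y05, 70F45}
\maketitle

\section{Introduction}

\noindent This paper concerns the approximation by classical particles of the Schr\"odinger equation
\begin{equation}\label{eq:scalar}
\ii\,\p_t\psi=-\Delta\psi+\tfrac12V\psi\qquad\text{in }(0,T)\times\T^d,
\end{equation}
where $\T^d=\R^d/\Z^d$, the potential $V$ is smooth and real, the mass is $1$ and $\hbar=2$. Away from the zeros of $\psi$, the density $r=|\psi|^2$ and the velocity $U=2\IM(\nabla\psi/\psi)$ solve the equations of Madelung \cite{Madelung},
\begin{equation*}
\p_tr+\DIV(r\,U)=0,\qquad \p_tU+(U\cdot\nabla)U=-\nabla\Big(V-2\frac{\Delta\sqrt r}{\sqrt r}\Big).
\end{equation*}
The integral curves of $U$ are the Bohmian trajectories \cite{Bohm}, and the quantum potential $-2\Delta\sqrt r/\sqrt r$ is the first variation of $\frac12\int|\nabla r|^2/r$. Hall, Deckert and Wiseman \cite{HDW} suggested discarding the wave function. They keep $N$ points $X_1,\dots,X_N$ of the configuration space, the \emph{worlds}, and let them obey Newton's equations with an interworld potential that approximates this functional. They argued that quantum mechanics should be recovered as $N\to\infty$, but gave no proof. We shall use the potential
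\begin{equation}\label{eq:interworld}
\frac12\int_{\T^d}\frac{|\nabla L_\eps*\mu|^2}{L_\eps*\mu}\diff x,\qquad \mu=\sum_{i=1}^Nm_i\,\delta_{X_i},
\end{equation}
where $L_\eps$ is a mollifier. It was introduced by Foskett, Holm and Tronci \cite{FHT}, together with a version for several electronic levels, and it is the basis of the bohmion method in molecular dynamics \cite{HRT}. Related trajectory methods are described in \cite{Wyatt,MoczSucci}.\\

\noindent The rigorous results on many interacting worlds that we know of concern stationary states, mainly of the one-dimensional harmonic oscillator. McKeague and Levin \cite{ML} proved that the ground state configuration of the nearest-neighbour model of \cite{HDW} is asymptotically Gaussian, and Chen and Th\`anh \cite{CT} found the optimal rate. McKeague, Pek\"oz and Swan \cite{MPS} treated the first excited state with a modified potential. To the best of our knowledge, convergence of the time evolution has not been proved for these models or for the bohmion method. There are two difficulties. First, the force contains three derivatives of the density and divides by it, so its Lipschitz constant is a large power of $1/\eps$ and mean-field estimates are of no use as $\eps\to0$. For continuum densities stability can be obtained from the relative Fisher information \cite{GLT,BGL}, but this quantity is infinite for atomic measures. Second, as Wallstrom pointed out \cite{Wallstrom}, the density and the current do not determine the evolution when $\psi$ has zeros; see also \cite{MS} and Remark~\ref{rem:nodes}.\\

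\noindent Our starting point is the work of Gwiazda, Skrzeczkowski and Wo\'znicki \cite{GSW} on smoothed particle hydrodynamics (SPH), which extends results of Oelschl\"ager \cite{Oel} and of Franz and Wendland \cite{FW} to nonlinear pressure laws. They mollify the internal energy rather than the force, and evaluate the relative entropy directly on the atomic measure. The only dangerous term is then the commutator between mollification and transport by the limit velocity. They observe that, for a Bessel kernel, the leading term in its Taylor expansion is a singular integral of the \emph{mollified} density, and so is controlled by the relative entropy. We take this scheme from \cite{GSW}.\\

\noindent Three new elements are needed for \eqref{eq:interworld}. The gradient of the commutator has to be estimated, and in $L^2$ with the weight $1/(L_\eps*\mu)$, although $L_\eps*\mu$ has no lower bound independent of $\eps$. Next, one term requires the pointwise inequality $|z||\nabla L|\le CL$, which is false for Bessel kernels. We therefore construct a kernel that keeps the factorization used in \cite{GSW} but has algebraic tails. (Such tails were used for diffusion equations in \cite{CESW}.) Finally, to cross the zeros of $\psi$ we attach a spin to every world, as in \cite{FHT,Sebens}, and extend the relative entropy to this setting.\\

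\noindent Section \ref{s:stab} introduces the particle system and states the stability estimate (Theorem \ref{thm:stab}). Section \ref{s:rates} gives rates in terms of $N$ (Theorem \ref{thm:rates}), Section \ref{s:nodes} treats wave functions with zeros (Theorem \ref{thm:nodes}), and Section \ref{s:notation} fixes the notation. The hydrodynamic equations and the basic properties of the particle system are derived in Section \ref{s:prelim}. The three theorems are proved in Sections \ref{s:proof1}, \ref{s:proof2} and \ref{s:proof3}, and the kernel is studied in Appendix \ref{s:kernel}.

\subsection{Wave functions without zeros}\label{s:stab}
We work with the two-component equation
\begin{equation}\label{eq:pauli}
\ii\,\p_t\Psi=-\Delta\Psi+\tfrac12(V+B\cdot\sigma)\Psi,\qquad \Psi:[0,T]\times\T^d\to\mathbb C^2,\tag{S}
\end{equation}
where $B:\T^d\to\R^3$ is smooth and $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. Equation \eqref{eq:scalar} is the case $B=0$, $\Psi=(\psi,0)$. Where $\Psi\ne0$ we define
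\begin{equation}\label{eq:fields}
r=|\Psi|^2,\qquad U=\frac{2\IM(\Psi^\dagger\nabla\Psi)}{r},\qquad S=\frac{\Psi^\dagger\sigma\Psi}{r}\in\mathbb S^2,\qquad W_k=\frac{\p_k(rS)}{r}\in\R^3,\quad k=1,\dots,d.
\end{equation}

Fix $\gamma>d+2$ and $p>d+6$. Let $\Lambda$ be the probability density on $\R^d$ proportional to $\jap z^{-p}=(1+|z|^2)^{-p/2}$. We define the kernel $L$ by
\begin{equation}\label{eq:kernel}
\widehat L(\xi)=(1+4\pi^2|\xi|^2)^{-\gamma/2}\exp\big(\widehat\Lambda(\xi)-1\big),\qquad L_\eps=\eps^{-d}L(\cdot/\eps),\quad 0<\eps\le1.
\end{equation}
It is an even probability density of class $C^2$, comparable to $\jap z^{-p}$ (Lemma \ref{lem:kernel}).

The $i$-th world has a weight $m_i>0$, with $\sum_im_i=1$, a position $X_i\in\T^d$, a velocity $v_i\in\R^d$ and a spin $s_i\in\mathbb S^2$. We put
\[
\mu=\sum_im_i\delta_{X_i},\quad \nu=\sum_im_is_i\delta_{X_i},\quad g=L_\eps*\mu,\quad h=L_\eps*\nu,\quad J^N=L_\eps*\sum_im_iv_i\delta_{X_i},\quad w_k=\frac{\p_kh}{g}.
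\]
The Hamiltonian is that of the two-level bohmion method \cite{FHT,HRT},
\begin{equation}\label{eq:ham}
H=\sum_im_i\Big(\frac12|v_i|^2+V(X_i)+B(X_i)\cdot s_i\Big)+\frac12\int_{\T^d}\frac{|\nabla h|^2}{g}\diff x.
\end{equation}
With $a^N=V-\frac12L_\eps*|w|^2$ and $b^N=B-L_\eps*\DIV w$, the equations of motion are
\begin{equation}\label{eq:MIW}
\dot X_i=v_i,\qquad \dot v_i=-\nabla a^N(X_i)-(\nabla b^N(X_i))^\top s_i,\qquad \dot s_i=b^N(X_i)\times s_i.\tag{MIW}
\end{equation}
They have a unique global solution for all initial data (Proposition \ref{prop:particles}), and the wave function does not appear in them. If $B=0$ and all spins are equal to $e_3$, the spins do not move and \eqref{eq:MIW} is Newton's system with the interworld potential \eqref{eq:interworld}.

\begin{thm}\label{thm:stab}
Let $\Psi$ be a smooth solution of \eqref{eq:pauli} with $\|\Psi_0\|_{L^2}=1$ and without zeros in $[0,T]\times\T^d$. Let $Y_t$ be the flow of $U$, and put
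\[
A:=\sup_{t\le T}\|\Psi_t\|_{C^6}+\sup_{[0,T]\times\T^d}|\Psi|^{-1}.
\]
For a solution of \eqref{eq:MIW} with any $N\geq 1$ and $\eps\in(0,1]$, define the relative entropy
\begin{equation}\label{eq:relent}
\E(t):=\frac12\sum_im_i\Big(|v_i-U(t,X_i)|^2+|s_i-S(t,X_i)|^2\Big)+\frac12\int_{\T^d}g\,|w-W|^2\diff x.
\end{equation}
There are constants $C,q$, depending only on $d,L,V,B$, such that with $K=CA^q$ we have for all $t\in[0,T]$
\begin{gather}
\E(t)\le e^{Kt}\big(\E(0)+\eps^2\big),\label{eq:main1}\\
\|g_t-r_t\|_{L^1}^2+\|J^N_t-r_tU_t\|_{L^1}^2+\|h_t-r_tS_t\|_{L^1}^2\le Ke^{Kt}\big(\E(0)+\eps^2\big),\label{eq:main2}\\
\sum_im_i\sup_{t\le T}\big|X_i(t)-Y_t(X_i(0))\big|^2\le Ke^{KT}\big(\E(0)+\eps^2\big).\label{eq:main3}
\end{gather}
\end{thm}

\noindent For $\Psi=(\psi,0)$ and $s_i=e_3$ this is a statement about worlds without spin, and the last term of \eqref{eq:relent} is half the Fisher information of $g$ relative to $|\psi|^2$. If $\psi_0$ is smooth and has no zeros, the theorem applies up to the first time at which a zero appears. It applies for every $T$ if $\psi_0$ is sufficiently close to the ground state in $H^n$ for some $n>d/2$, because the Schr\"odinger group is uniformly bounded on $H^n$.

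\subsection{Convergence rates}\label{s:rates}
We say that the worlds are \emph{guided by $\Psi_0$} if $v_i(0)=U_0(X_i(0))$ and $s_i(0)=S_0(X_i(0))$ for all $i$.

\begin{thm}\label{thm:rates}
Let $\Psi$ be as in Theorem \ref{thm:stab} and let the worlds be guided by $\Psi_0$.\\
{\bf (Born sampling)} If $m_i=1/N$ and the points $X_i(0)$ are independent with density $r_0$, then
\begin{equation}\label{eq:born}
\EE\,\E(0)\le K\Big(\eps^2+\frac1{N\eps^{d+2}}\Big).
\end{equation}
In particular, for $\eps=N^{-1/(d+4)}$ the left-hand sides of \eqref{eq:main1}--\eqref{eq:main3} are $O(N^{-2/(d+4)})$ in expectation, uniformly on $[0,T]$.\\
{\bf (Grid data)} Let $N=M^d$, let the points $X_i(0)$ form the grid $M^{-1}\Z^d/\Z^d$, and let $m_i$ be proportional to $r_0(X_i(0))$. There is $C_0$, depending on $\Psi_0$ and $L$, such that for $\eps M\ge C_0$
\begin{equation}\label{eq:grid}
\E(0)\le C_0\big(\eps^2+M^2(\eps M)^{-2\gamma}\big).
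\end{equation}
In particular, for $\eps=M^{-(\gamma-1)/(\gamma+1)}$ the left-hand sides of \eqref{eq:main1}--\eqref{eq:main3} are $O(\eps^2)$.
\end{thm}

\noindent Thus for grid data and large $\gamma$ the error is almost of first order in the grid size. We do not claim that these rates are optimal.

\subsection{Wave functions with zeros}\label{s:nodes}
Let $B=0$, and let $\psi$ solve \eqref{eq:scalar} with $\psi_0\in H^1(\T^d)$ and $\|\psi_0\|_{L^2}=1$. Its current is $J=2\IM(\bar\psi\nabla\psi)$. Let $\varphi>0$ be the normalized ground state of $\mathsf H=-\Delta+\frac12V$, and let $\Pi_\delta$ be the spectral projection of $\mathsf H$ onto $(-\infty,1/\delta]$. For large $N$ we set
\begin{equation}\label{eq:embed}
\delta=\frac1{\log\log N},\qquad\eps=N^{-1/(d+4)},\qquad\Psi_0^\delta=\Big(\sqrt{1-\delta^2}\,\frac{\Pi_\delta\psi_0}{\|\Pi_\delta\psi_0\|_{L^2}},\ \delta\varphi\Big).
\end{equation}

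\begin{thm}\label{thm:nodes}
Let $m_i=1/N$, let the points $X_i(0)$ be independent with density $|\Psi^\delta_0|^2$, and let the worlds be guided by $\Psi_0^\delta$. Then for every $T>0$
\begin{equation}\label{eq:nodes1}
\lim_{N\to\infty}\EE\sup_{t\le T}\Big(\big\|g_t-|\psi_t|^2\big\|_{L^1}+\|J_t^N-J_t\|_{L^1}+\frac1N\sum_i|s_i(t)-e_3|^2\Big)=0.
\end{equation}
If $\psi_0$ is smooth, then the Bohmian trajectory $Y_t(x)$ of $\psi$ exists for all $t\geq 0$ for $|\psi_0|^2$-almost every $x$, and
\begin{equation}\label{eq:nodes2}
\lim_{N\to\infty}\EE\,\frac1N\sum_i\min\Big\{1,\ \sup_{t\le T}\big|X_i(t)-Y_t(X_i(0))\big|\Big\}=0,
\end{equation}
where a term is set equal to $1$ if the trajectory does not exist on $[0,T]$.
\end{thm}

\noindent No assumption is made on the zero set of $\psi$, so quantized vortices may be created and annihilated. The spins are asymptotically all equal to $e_3$, and their small deviations carry the phase information that the density and the current lack. The choice \eqref{eq:embed} is related to the covering function method of Babyuk and Wyatt \cite{BW}, who add to $\psi$ a large solution without zeros. Here we add a small one in an orthogonal component.

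\begin{rem}\label{rem:nodes}
Some information beyond $(|\psi_0|^2,J_0)$ is necessary. Here is an explicit form of the obstruction in \cite{Wallstrom,MS}. Let $d=1$ and $V=0$, let $\phi\in C_c^\infty(0,\frac12)$ be real with $\|\phi\|^2_{L^2}=\frac12$, and put $\phi^*=\phi(\cdot+\frac12)$. The data $\psi_0^\pm=\phi\pm\ii\phi^*$ have the same density and zero current. At time $t_*=1/(8\pi)$ the even Fourier modes are unchanged and the odd ones are multiplied by $-\ii$, so $\psi^+(t_*)=(1+\ii)\phi^*$ and $\psi^-(t_*)=(1-\ii)\phi$. These functions have disjoint supports. Hence no particle system initialized from the density and the current alone converges for all smooth data.
\end{rem}

\noindent Our results do not cover Gaussian kernels, the nearest-neighbour potential of \cite{HDW}, or the whole space. We also leave open whether worlds without spin can follow a solution with vortices.

\subsection{Notation}\label{s:notation}
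Worlds are labelled by $i$. Coordinates are labelled by $j,k,l,n$, and repeated coordinate indices are summed. For families $w=(w_k)$ and $W=(W_k)$ of vectors in $\R^3$ we write $w:W=w_k\cdot W_k$ and $\DIV w=\p_kw_k$. The vector $(\nabla b)^\top s\in\R^d$ has components $\p_kb\cdot s$. We put $D_t=\p_t+U\cdot\nabla$, $f_\eps=\eps^{-d}f(\cdot/\eps)$ and $\widehat f(\xi)=\int f(z)e^{-2\pi\ii z\cdot\xi}\diff z$. Functions and measures on $\T^d$ are identified with periodic ones on $\R^d$, and $*$ is the convolution on $\R^d$. Integrals without a domain are over $\T^d$. The letter $C$ denotes constants depending only on $d,L,V,B$, and $K$ denotes quantities of the form $CA^q$. Both may increase from line to line. In particular, the $C^5$ norms of $r,U,S,W$ are bounded by $K$.

\section{The hydrodynamic equations and the particle system}\label{s:prelim}

\noindent The following form of \eqref{eq:pauli} goes back to Takabayasi \cite{Tak}. We include the computation to fix signs and constants.

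\begin{prop}\label{prop:hydro}
Let $\Psi$ be a smooth solution of \eqref{eq:pauli} without zeros, and put $a=V-\frac12|W|^2$ and $b=B-\DIV W$. Then
\begin{equation}\label{eq:hydro}
\p_tr+\DIV(rU)=0,\qquad D_tU=-\nabla a-(\nabla b)^\top S,\qquad D_tS=b\times S.
\end{equation}
\end{prop}
\begin{proof}
Equation \eqref{eq:pauli} gives the continuity equation and the balance laws
\begin{gather*}
\p_t(rS)+\p_k\big(2\IM\Psi^\dagger\sigma\p_k\Psi\big)=rB\times S,\\
\p_t(rU_k)+\p_l\big(4\RE\p_k\Psi^\dagger\p_l\Psi\big)-\p_k\Delta r=-r(\p_kV+\p_kB\cdot S).
\end{gather*}
The fluxes are
\begin{equation}\label{eq:fluxes}
2\IM\Psi^\dagger\sigma\p_k\Psi=r(U_kS-S\times W_k),\qquad 4\RE\p_k\Psi^\dagger\p_l\Psi=r(U_kU_l+W_k\cdot W_l).
\end{equation}
Indeed, after multiplying $\Psi$ by a constant unitary matrix we may assume that at a given point $\Psi=\sqrt r\,(1,0)$ and $\p_k\Psi=\sqrt r\,(x_k,y_k)$. Then $S=e_3$, $U_k=2\IM x_k$, $W_k=2(\RE y_k,\IM y_k,\RE x_k)$ and $\Psi^\dagger\sigma\p_k\Psi=r(y_k,-\ii y_k,x_k)$, which gives \eqref{eq:fluxes}.

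Since $\p_k(rS)=rW_k$, we have $\p_k(rS\times W_k)=rS\times\DIV W$, and the equation for $S$ follows. Next, $\p_lr=rS\cdot W_l$, so $\Delta r=r|W|^2+rS\cdot\DIV W$. Moreover,
\[
\p_l(rW_k\cdot W_l)=\p_l\big(\p_k(rS)\cdot W_l\big)=\p_k(rW_l)\cdot W_l+rW_k\cdot\DIV W.
\]
Hence $\p_k\Delta r-\p_l(rW_k\cdot W_l)=\frac r2\p_k|W|^2+rS\cdot\p_k\DIV W$, and the equation for $U$ follows.
\end{proof}

\noindent For a smooth family $W=(W_k)$ we put $\tau=w-W$ and
\[
\mathcal F=\frac12\int g|\tau|^2=\frac12\int\frac{|\nabla h|^2}g-\int\nabla h:W+\frac12\int g|W|^2.
\]
The derivative of $\mathcal F$ with respect to $(g,h)$ in the direction $(\dot g,\dot h)$ is
\begin{equation}\label{eq:D}
\mathcal D[\dot g,\dot h]=\int\tau:\nabla\dot h-\frac12\int\big(|w|^2-|W|^2\big)\dot g.
\end{equation}
We also put
\[
\alpha=-\tfrac12L_\eps*(|w|^2-|W|^2),\qquad \beta=-L_\eps*\DIV\tau,\qquad f_i=\nabla\alpha(X_i)+(\nabla\beta(X_i))^\top s_i.
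\]

\begin{prop}\label{prop:particles}
The system \eqref{eq:MIW} has a unique global solution for all initial data, and it conserves $H$. Moreover, let $(\dot g,\dot h)$ be the variation of $(g,h)$ produced by variations $\xi_i\in\R^d$ of $X_i$ and $\zeta_i\in\R^3$ of $s_i$. Then
\begin{equation}\label{eq:variation}
\mathcal D[\dot g,\dot h]=\sum_im_i\big(\xi_i\cdot f_i+\zeta_i\cdot\beta(X_i)\big).
\end{equation}
\end{prop}
\begin{proof}
For fixed $\eps$ the function $g$ is bounded below, and $w$ is of class $C^1$ in $x$ and in the parameters $(X_i,s_i)$. Since $L\in C^2$, the fields $\nabla a^N$, $b^N$, $\nabla b^N$ have the same regularity and are bounded. The flow preserves $|s_i|$, so global existence and uniqueness follow. We have
\[
\dot g=-\p_kL_\eps*\sum_im_i\xi_{i,k}\delta_{X_i},\qquad
\dot h=-\p_kL_\eps*\sum_im_i\xi_{i,k}s_i\delta_{X_i}+L_\eps*\sum_im_i\zeta_i\delta_{X_i}.
\]
We insert this in \eqref{eq:D} and use that $L$ is even to obtain \eqref{eq:variation}. For $W=0$, formula \eqref{eq:variation} shows that \eqref{eq:MIW} reads $m_i\dot v_i=-\nabla_{X_i}H$, $m_i\dot s_i=\nabla_{s_i}H\times s_i$. Hence $H$ is conserved.
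\end{proof}

\section{Proof of Theorem \ref{thm:stab}}\label{s:proof1}

\subsection{Weighted estimates}
By Lemma \ref{lem:kernel}, there are kernels $\Gamma_k$ with $z_kL=\Gamma_k*L$ and
\[
|\Gamma_k|+|z||\nabla\Gamma_k|\le C\kappa\quad\text{for }z\neq0,\qquad \kappa(z):=|z|^{1-d}\jap z^{d-p}.
\]
We put $\Gamma_k^\eps=\eps(\Gamma_k)_\eps$ and $R_{jk}F=\p_j(\Gamma_k^\eps*F)$, so that
\begin{equation}\label{eq:factor}
z_kL_\eps=\Gamma_k^\eps*L_\eps,\qquad \p_j(z_kL_\eps)*\mu=R_{jk}g,\qquad\p_j(z_kL_\eps)*\nu=R_{jk}h.
\end{equation}
The operators $R_{jk}$ play the role of the Riesz transforms in \cite{GSW}. We estimate them in the norm
\[
\|F\|_g:=\Big(\int\frac{|F|^2}g\Big)^{1/2}.
\]
Since $\int g=1$, we have $\|F\|_{L^1}\le\|F\|_g$.

\begin{lem}\label{lem:weighted}
Let $\mu$ be any probability measure on $\T^d$ and $g=L_\eps*\mu$. The following estimates hold with constants independent of $\mu$ and $\eps$.
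\begin{enumerate}[label=\textup{(\alph*)}]
\item For Borel functions $\phi$ on $\R^d$ and $f$ on $\T^d$, $\ \|(\phi L_\eps)*(f\mu)\|_g^2\le\int_{\R^d}\phi^2L_\eps\diff z\,\int|f|^2\diff\mu$.
\item If $|Z|\le\eps\kappa_\eps$, then $\|Z*F\|_g\le C\|F\|_g$ and $\||Z|*g\|_g\le C\eps$.
\item $\|R_{jk}F\|_g\le C\|F\|_g$.
\end{enumerate}
\end{lem}
\begin{proof}
\underline{Step 1. Proof of (a).} By the Cauchy--Schwarz inequality, $|(\phi L_\eps)*(f\mu)|^2\le g\cdot\big((\phi^2L_\eps)*(|f|^2\mu)\big)$. We divide by $g$ and integrate.\\

\noindent\underline{Step 2. Proof of (b).} We first note that if an integrable kernel $Z$ satisfies $|Z|*g\le Cg$, then
\[
|Z*F|^2\le(|Z|*g)\,\Big(|Z|*\frac{|F|^2}g\Big)\le Cg\,\Big(|Z|*\frac{|F|^2}g\Big),
\]
and therefore
\begin{equation}\label{eq:schur}
\|Z*F\|_g^2\le C\|Z\|_{L^1(\R^d)}\|F\|_g^2.
\end{equation}
Now let $|Z|\le\eps\kappa_\eps$. By \eqref{eq:K2}, $|Z|*g\le C\eps\,(\jap\cdot L)_\eps*\mu$. Part (a) with $\phi=\jap{\cdot/\eps}$ gives $\||Z|*g\|_g\le C\eps$. For $z\in[-\frac12,\frac12]^d$, the bounds \eqref{eq:K1} give
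\[
\sum_{l\in\Z^d}\eps\,(\jap\cdot L)_\eps(z+l)\le CL_\eps(z)+C\eps^{p-d}\sum_{l\ne0}|l|^{1-p}\le CL_\eps(z),
\]
because $L_\eps(z)\ge C^{-1}\eps^{p-d}$ for such $z$. Hence $|Z|*g\le Cg$, and \eqref{eq:schur} applies.\\

\noindent\underline{Step 3. Proof of (c).} The operator $R_{jk}$ is the convolution with $(\p_j\Gamma_k)_\eps$. Take $\chi\in C_c^\infty(\{|z|<2\})$ equal to $1$ for $|z|\leq 1$, and split
\[
\p_j\Gamma_k=Z'+Z'',\qquad Z'=\chi\,\p_j\Gamma_k,\qquad Z''=(1-\chi)\,\p_j\Gamma_k.
\]
The second part is a function with $|Z''|\le CL$. By \eqref{eq:K2}, $|Z''_\eps|*g\le C(L*L)_\eps*\mu\le Cg$, so \eqref{eq:schur} applies to $Z''_\eps$.

The first part is a distribution supported in $\{|z|\le2\}$. Its Fourier transform is bounded, since this is true for $\p_j\Gamma_k$ and for $Z''$. Divide $\T^d$ into congruent cubes $Q$ with side in $[\eps/2,\eps]$, and let $Q^*\subset\R^d$ be the $3\eps$-neighbourhood of $Q$. By Plancherel's theorem,
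\[
\int_Q|Z'_\eps*F|^2\le C\int_{Q^*}|F|^2.
\]
By \eqref{eq:K1} we have $|\nabla g|\le Cg/\eps$, so $\max_{Q^*}g\le C\min_{Q^*}g$. We may therefore insert the weight $1/g$ on both sides. The sets $Q^*$ have bounded overlap, and summing over $Q$ concludes the proof.
\end{proof}

\subsection{The commutator estimate}
We fix a time $t\in[0,T]$, take $W$ from \eqref{eq:fields}, and write
\[
\eta:=\E(t)^{1/2}+\eps,\qquad e:=h-gS.
\]
As in \cite{GSW}, we consider the kernel
\[
\mathcal A(x,y)=\DIV_x\big[L_\eps(x-y)\,(U(x)-U(y))\big],\qquad x,y\in\R^d.
\]
Given a field $\Omega:\T^d\to\R^3$, we define the commutators
\begin{equation}\label{eq:comm}
\begin{split}
c_0(x)&=\int_{\R^d}\mathcal A(x,y)\diff\mu(y),\\
c_1(x)&=\int_{\R^d}\mathcal A(x,y)\diff\nu(y)+\int_{\R^d}L_\eps(x-y)\,(\Omega(y)-\Omega(x))\times\diff\nu(y).
\end{split}
\end{equation}

\begin{lem}\label{lem:comm}
If $\|\Omega\|_{C^3}\le K$, then
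\[
|c_0|\le Kg,\qquad \|e\|_g+\|c_0\|_g+\|\nabla c_1\|_g\le K\eta.
\]
\end{lem}
\begin{proof}
By \eqref{eq:K1},
\begin{equation}\label{eq:homog}
|z|\,|\nabla L_\eps(z)|+|z|^2|\nabla^2L_\eps(z)|\le CL_\eps(z).
\end{equation}
Since $U$ is Lipschitz, $|\mathcal A(x,y)|\le KL_\eps(x-y)$, and so $|c_0|\le Kg$. For the remainders we use the function $\mathcal R:=\big((|z|+|z|^3)L_\eps\big)*\mu$. As $p>d+6$, Lemma \ref{lem:weighted}(a) gives
\begin{equation}\label{eq:rem}
\|\mathcal R\|_g\le C\eps.
\end{equation}
We have $|e|\le L_\eps*\sum_im_i|s_i-S(X_i)|\delta_{X_i}+K\mathcal R$. Hence $\|e\|_g\le K\eta$, again by Lemma \ref{lem:weighted}(a).\\

\noindent\underline{Step 1. Taylor expansion.} We write
\begin{align*}
U_j(x)-U_j(x-z)&=z_k\,\p_kU_j(x)-\tfrac12z_kz_l\,\p_k\p_lU_j(x)+\rho_j(x,z),\\
\Omega(x-z)-\Omega(x)&=-z_k\,\p_k\Omega(x)+\rho'(x,z).
\end{align*}
For integers $n_1,n_2\geq0$, the remainders satisfy $|\nabla_x^{n_1}\nabla_z^{n_2}\rho_j|\le K|z|^{3-n_2}$ if $n_1+n_2\le2$, and $|\nabla_x^{n_1}\nabla_z^{n_2}\rho'|\le K|z|^{2-n_2}$ if $n_1+n_2\le1$. We insert these expansions in \eqref{eq:comm}, with $z=x-y$, and apply the Leibniz rule. By \eqref{eq:homog}, every term that contains $\rho_j$ or $\rho'$, or in which $L_\eps$ is multiplied by more factors of $z$ than there are derivatives in $z$, is bounded by $K\mathcal R$. Using \eqref{eq:factor} for the other terms, we find
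\begin{equation}\label{eq:taylor}
\begin{split}
c_0&=\p_kU_j\,R_{jk}g+O(K\mathcal R),\\
\p_nc_1&=\p_kU_j\,R_{jk}\p_nh+\p_n\p_kU_j\,R_{jk}h+(\p_k\DIV U)\,R_{nk}h-\p_k\Omega\times R_{nk}h\\
&\qquad-\tfrac12\p_k\p_lU_j\;\p_n\p_j(z_kz_lL_\eps)*\nu+O(K\mathcal R).
\end{split}
\end{equation}
By \eqref{eq:factor}, $z_kz_lL_\eps=z_l(\Gamma_k^\eps*L_\eps)=(z_l\Gamma_k^\eps)*L_\eps+\Gamma_k^\eps*\Gamma_l^\eps*L_\eps$. Therefore
\begin{equation}\label{eq:second}
\p_n\p_j(z_kz_lL_\eps)*\nu=\p_j(z_l\Gamma_k^\eps)*\p_nh+R_{jk}R_{nl}h.
\end{equation}

\noindent\underline{Step 2. The terms of lower order.} We have $|h|\le g$, $|\nabla h|\le Kg+g|\tau|$ and $\|g\tau\|_g^2\le2\E$. By Lemma \ref{lem:weighted}(b), for every kernel $Z$ with $|Z|\le C\eps\kappa_\eps$ and every $\phi$ with $\|\phi\|_{C^1}\le K$,
\begin{equation}\label{eq:small}
\|Z*\nabla(\phi h)\|_g\le K\||Z|*g\|_g+K\||Z|*(g|\tau|)\|_g\le K\eta.
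\end{equation}
This applies to $Z=\Gamma_k^\eps$ and to $Z=\p_j(z_l\Gamma_k^\eps)$, see Lemma \ref{lem:kernel}. The first choice gives
\begin{equation}\label{eq:Rh}
\|R_{jk}(\phi h)\|_g=\|\Gamma_k^\eps*\p_j(\phi h)\|_g\le K\eta.
\end{equation}
The second choice, together with \eqref{eq:Rh} and Lemma \ref{lem:weighted}(c), bounds \eqref{eq:second} by $K\eta$ in the norm $\|\cdot\|_g$.\\

\noindent\underline{Step 3. The leading terms.} The relative entropy does not control $\nabla g$. However, $|S|=1$ implies $g=S\cdot h-S\cdot e$. Hence, by \eqref{eq:Rh} and Lemma \ref{lem:weighted}(c), for $\|\phi\|_{C^1}\le K$
\begin{equation}\label{eq:Rg}
\|R_{jk}(\phi g)\|_g\le\|R_{jk}(\phi S\cdot h)\|_g+K\|e\|_g\le K\eta.
\end{equation}
With $\phi=1$ this bounds the leading term of $c_0$. Finally, $\p_nh=gW_n+g\tau_n$, so \eqref{eq:Rg} and Lemma \ref{lem:weighted}(c) give
\[
\|R_{jk}\p_nh\|_g\le\|R_{jk}(W_ng)\|_g+C\|g\tau\|_g\le K\eta.
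\]
In view of \eqref{eq:rem}, all terms in \eqref{eq:taylor} have now been estimated.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
We keep the notation $\tau,\alpha,\beta,f_i,\eta,e$.\\

\noindent\underline{Step 1. The relative entropy inequality.} Put $\bar a=V-\frac12L_\eps*|W|^2$ and $\bar b=B-L_\eps*\DIV W$. Then $a^N=\bar a+\alpha$, $b^N=\bar b+\beta$, and
\begin{equation}\label{eq:consistency}
\|\bar a-a\|_{C^1}+\|\bar b-b\|_{C^1}\le K\eps,\qquad\|\bar b\|_{C^3}\le K.
\end{equation}
In this step all fields are evaluated at $(t,X_i(t))$. By \eqref{eq:MIW} and \eqref{eq:hydro},
\begin{align*}
\frac{\diff}{\diff t}(v_i-U)&=-f_i-\nabla(\bar a-a)-(\nabla\bar b)^\top s_i+(\nabla b)^\top S-((v_i-U)\cdot\nabla)U,\\
\frac{\diff}{\diff t}(s_i-S)&=\beta\times s_i+\bar b\times s_i-b\times S-((v_i-U)\cdot\nabla)S.
\end{align*}
In each line, the terms after the first add up to $O\big(K(\eps+|v_i-U|+|s_i-S|)\big)$. Since $(s_i-S)\cdot(\beta\times s_i)=\beta\cdot(S\times s_i)$, we obtain
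\[
\frac{\diff}{\diff t}\,\frac12\sum_im_i\big(|v_i-U|^2+|s_i-S|^2\big)\le\sum_im_i\big(-(v_i-U)\cdot f_i+\beta\cdot(S\times s_i)\big)+K\eta^2.
\]
On the other hand, \eqref{eq:variation} and $\beta\cdot(\beta\times s_i)=0$ give
\[
\frac{\diff\mathcal F}{\diff t}=\sum_im_i\big(v_i\cdot f_i+\beta\cdot(\bar b\times s_i)\big)-\int g\,\tau:\p_tW.
\]
When we add the two relations, the terms $v_i\cdot f_i$ cancel. We set $\Omega:=\bar b+S$, so that $\|\Omega\|_{C^3}\le K$, and use \eqref{eq:variation} once more, with $\xi_i=U(X_i)$ and $\zeta_i=\Omega(X_i)\times s_i$. This yields
\begin{equation}\label{eq:REI}
\frac{\diff\E}{\diff t}\le\mathcal D\big[-\DIV L_\eps*(U\mu),\ -\p_kL_\eps*(U_k\nu)+L_\eps*(\Omega\times\nu)\big]-\int g\,\tau:\p_tW+K\eta^2.
\end{equation}
By \eqref{eq:comm}, the two arguments of $\mathcal D$ are $\dot g+c_0$ and $\dot h+c_1$, where from now on
\[
\dot g:=-\DIV(Ug),\qquad\dot h:=-\p_l(U_lh)+\Omega\times h.
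\]
Thus
\begin{equation}\label{eq:split}
\frac{\diff\E}{\diff t}\le I_1+I_2+K\eta^2,\qquad I_1:=\mathcal D[\dot g,\dot h]-\int g\,\tau:\p_tW,\qquad I_2:=\mathcal D[c_0,c_1].
\end{equation}

\noindent\underline{Step 2. The local term $I_1$.} Let $\dot w_k:=(\p_k\dot h-w_k\dot g)/g$ be the variation of $w_k$ that corresponds to $(\dot g,\dot h)$. For $y\in\R^3$ put $\Theta_ky:=\p_k\Omega\times y-(\p_k\DIV U)\,y$. Differentiating $\dot h$, we find
\begin{equation}\label{eq:wdot}
\dot w_k+U\cdot\nabla w_k=-\p_kU_l\,w_l+\Omega\times w_k+\Theta_k\frac hg.
\end{equation}
By \eqref{eq:hydro} and $S\times S=0$,
\[
\p_tr=-\DIV(Ur),\qquad \p_t(rS)=-\p_l(U_l\,rS)+\Omega\times rS+(b-\bar b)\times rS.
\]
The same computation, with \eqref{eq:consistency} for the last term, gives
\begin{equation}\label{eq:Wdot}
D_tW_k=-\p_kU_l\,W_l+\Omega\times W_k+\Theta_kS+O(K\eps).
\end{equation}
Since $\tau:w-\frac12(|w|^2-|W|^2)=\frac12|\tau|^2$, formula \eqref{eq:D} and an integration by parts show that
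\[
\mathcal D[\dot g,\dot h]=\int g\,\tau:\dot w+\frac12\int|\tau|^2\dot g=\int g\,\tau:\big(\dot w+U\cdot\nabla\tau\big).
\]
Hence $I_1=\int g\,\tau:(\dot w+U\cdot\nabla w-D_tW)$. Subtracting \eqref{eq:Wdot} from \eqref{eq:wdot} and using Lemma \ref{lem:comm}, we conclude that
\[
I_1=\int g\,\tau_k\cdot\big(-\p_kU_l\,\tau_l+O(K\eps)\big)+\int\tau_k\cdot\Theta_ke\le K\|g\tau\|_g\big(\|g\tau\|_g+\eps+\|e\|_g\big)\le K\eta^2.
\]

\noindent\underline{Step 3. The commutator term $I_2$ and the proof of \eqref{eq:main1}.} We have $\frac12(|w|^2-|W|^2)=\tau:W+\frac12|\tau|^2$. By Lemma \ref{lem:comm},
\[
I_2=\int\tau:(\nabla c_1-c_0W)-\frac12\int c_0|\tau|^2\le\|g\tau\|_g\big(\|\nabla c_1\|_g+K\|c_0\|_g\big)+K\int g|\tau|^2\le K\eta^2.
\]
Therefore \eqref{eq:split} becomes $\frac{\diff}{\diff t}\E\le K(\E+\eps^2)$, and \eqref{eq:main1} follows from Gr\"onwall's lemma.\\

\noindent\underline{Step 4. Proof of \eqref{eq:main2} and \eqref{eq:main3}.} Put $\theta=S\cdot h/r$. We use $S\cdot W_k=\p_k\log r$, $S\cdot\p_kS=0$ and $S\cdot h=g+S\cdot e$ to compute
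\[
r\,\p_k\theta=g\,S\cdot\tau_k+(\p_kS-S\,\p_k\log r)\cdot e.
\]
Hence $\|\nabla\theta\|_{L^1}\le K\eta$, and the Poincar\'e inequality gives $\|\theta-\bar\theta\|_{L^1}\le K\eta$, where $\bar\theta=\int\theta$. Since $g=r\theta-S\cdot e$, we get $\|g-\bar\theta r\|_{L^1}\le K\eta$. Both $g$ and $r$ have mass one, so $|\bar\theta-1|\le K\eta$ and $\|g-r\|_{L^1}\le K\eta$. Moreover,
\[
\|h-gS\|_{L^1}\le K\eta,\qquad \|J^N-gU\|_{L^1}\le\sum_im_i|v_i-U(X_i)|+K\eps\le K\eta.
\]
Together with \eqref{eq:main1}, this proves \eqref{eq:main2}. Finally, we lift the trajectories to $\R^d$ and use that $U$ is Lipschitz to obtain
\[
\sup_{t\le T}|X_i(t)-Y_t(X_i(0))|\le e^{KT}\int_0^T|v_i(t)-U(t,X_i(t))|\diff t.
\]
We square, multiply by $m_i$, sum over $i$ and apply \eqref{eq:main1}. After enlarging $K$, this is \eqref{eq:main3}.\qed

\section{Proof of Theorem \ref{thm:rates}}\label{s:proof2}

\noindent In this section all quantities are taken at $t=0$. For guided worlds,
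\[
\E(0)=\frac12\int g|\tau|^2=\frac12\int\frac{|\nabla h-gW|^2}{g}.
\]
We put $r_*=\min r>0$. Since $\nabla(rS)=rW$, we have
\begin{equation}\label{eq:bias}
L_\eps*r\ge r_*,\qquad |\nabla L_\eps*(rS)-(L_\eps*r)W|\le K\eps.
\end{equation}

\noindent\underline{Step 1. Born sampling.} Fix $x\in\T^d$, and let $\ell(z)=\sum_{l\in\Z^d}L_\eps(z+l)$. By \eqref{eq:K1}, $\ell\le C\eps^{-d}$ and $|\nabla\ell|\le C\ell/\eps$, and we have $\int\ell=1$. The quantities $g(x)$ and $(\nabla h-gW)(x)$ are averages of $N$ independent, identically distributed terms, bounded by $\ell(x-X_i)$ and $K\eps^{-1}\ell(x-X_i)$ respectively. Their means are the two expressions in \eqref{eq:bias}. By Chebyshev's inequality and a computation of the variance,
\[
\mathbb P\Big(g(x)<\frac{r_*}2\Big)\le\frac K{N\eps^d},\qquad\EE\,|\nabla h-gW|^2(x)\le K\Big(\eps^2+\frac1{N\eps^{d+2}}\Big).
\]
On the event $g(x)\ge r_*/2$ we bound $g|\tau|^2$ by $2r_*^{-1}|\nabla h-gW|^2$. On the complementary event we use the deterministic bound $|\tau|\le K/\eps$, which gives $g|\tau|^2\le K\eps^{-2}$. Integrating in $x$, we obtain \eqref{eq:born}.\\

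\noindent\underline{Step 2. Grid data.} Here constants may depend on $\Psi_0$. For a smooth periodic function $f$, the Poisson summation formula gives
\[
f^M:=M^{-d}\sum_if(X_i)\delta_{X_i}=\sum_{l\in\Z^d}f(x)\,e^{2\pi\ii Ml\cdot x}.
\]
By \eqref{eq:kernel} and Peetre's inequality, $\widehat L(\eps(k+Ml))\le C\jap k^\gamma(\eps M|l|)^{-\gamma}$ for $k,l\in\Z^d$, $l\ne0$. Since $\gamma>d+1$, it follows that for $n=0,1$
\[
\|\nabla^nL_\eps*(f^M-f)\|_{L^\infty}\le C\sum_{l\ne0}\sum_{k\in\Z^d}|\widehat f(k)|\,|k+Ml|^n\,\widehat L(\eps(k+Ml))\le C_fM^n(\eps M)^{-\gamma}.
\]
We have $\mu=\lambda r^M$ and $\nu=\lambda(rS)^M$, with a normalizing factor $\lambda\in[1/\max r,1/r_*]$. We apply the last estimate to $f=r$ and $f=rS$ and use \eqref{eq:bias}. If $\eps M$ is large enough, then $g\ge\lambda r_*/2$ and $|\nabla h-gW|\le C(\eps+M(\eps M)^{-\gamma})$. This proves \eqref{eq:grid}. The rates stated in the theorem now follow from Theorem \ref{thm:stab}.\qed

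\section{Proof of Theorem \ref{thm:nodes}}\label{s:proof3}

\noindent In this section constants may depend on $\psi_0$.\\

\noindent\underline{Step 1. Proof of \eqref{eq:nodes1}.} Let $\lambda_0$ be the lowest eigenvalue of $\mathsf H$, and put $\psi_t^\delta=\Pi_\delta\psi_t/\|\Pi_\delta\psi_0\|_{L^2}$. The solution of \eqref{eq:pauli} with datum $\Psi_0^\delta$ is
\[
\Psi_t^\delta=\big(\sqrt{1-\delta^2}\,\psi_t^\delta,\ \delta e^{-\ii\lambda_0t}\varphi\big).
\]
It is smooth and normalized, and $|\Psi^\delta|\ge\delta\min\varphi>0$ at all times. For every integer $n\geq0$, the norm $\|(\mathsf H-\lambda_0+1)^{n/2}\cdot\|_{L^2}$ is conserved and is equivalent to the $H^n$ norm. This has two consequences. First, $\psi^\delta_t\to\psi_t$ in $H^1$ uniformly in $t$ as $\delta\to0$, and the same is true in every $C^n$ if $\psi_0$ is smooth. Second, by the Sobolev embedding, the number $A$ associated with $\Psi^\delta$ is at most $C\delta^{-n_0}$ for some $n_0=n_0(d)$.

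By \eqref{eq:embed}, $K\le C(\log\log N)^{n_0q}=o(\log N)$, so $Ke^{KT}=N^{o(1)}$ for every fixed $T$. Theorems \ref{thm:stab} and \ref{thm:rates} therefore show that, for $\Psi^\delta$, the right-hand sides of \eqref{eq:main2} and \eqref{eq:main3} have expectation at most $N^{-2/(d+4)+o(1)}$. The fields \eqref{eq:fields} of $\Psi^\delta$ satisfy
\[
r^\delta=(1-\delta^2)|\psi^\delta|^2+\delta^2\varphi^2,\qquad r^\delta U^\delta=2(1-\delta^2)\IM(\overline{\psi^\delta}\,\nabla\psi^\delta),\qquad\int r^\delta S^\delta\cdot e_3=1-2\delta^2.
\]
The first two converge to $|\psi|^2$ and $J$ in $L^1$, uniformly in $t$. Since $\frac1N\sum_i|s_i-e_3|^2=2\big(1-\int h\cdot e_3\big)$, we obtain \eqref{eq:nodes1}.\\

\noindent\underline{Step 2. Almost all Bohmian trajectories avoid the zeros.} This is known \cite{BDGPZ,TT}, and we recall the short argument. Let $\psi_0$ be smooth. Put $r=|\psi|^2$, and $U=J/r$ on the open set $\{r>0\}$. Let $Y_t(x)$ be the maximal flow of $U$ in this set, with lifetime $t^*(x)$. The map $Y_t$ is injective on $\{t^*>t\}$, and the continuity equation gives $r_t(Y_t)\det\nabla Y_t=r_0$ there. Since $r|\DIV U|\le|\DIV J|+4|\nabla\psi|^2$, it follows that
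\[
\int r_0(x)\int_0^{\min\{t^*(x),T\}}|\DIV U|(t,Y_t(x))\diff t\diff x\le\int_0^T\!\!\int_{\{r_t>0\}}r\,|\DIV U|\diff x\diff t<\infty.
\]
We have $\frac{\diff}{\diff t}\log r(t,Y_t)=-\DIV U$. Hence, for $r_0$-almost every $x$, the trajectory stays in a compact subset of $\{r>0\}$ up to time $\min\{t^*(x),T\}$. This forces $t^*(x)>T$.\\

\noindent\underline{Step 3. Proof of \eqref{eq:nodes2}.} Let $Y^\delta$ be the flow of $U^\delta$, and put
\[
D^\delta(x)=\min\Big\{1,\ \sup_{t\le T}|Y_t^\delta(x)-Y_t(x)|\Big\},
\]
with $D^\delta(x)=1$ if $Y_t(x)$ does not exist on $[0,T]$. By Step 1, $U^\delta\to U$ uniformly on compact subsets of $\{r>0\}$, where $U$ is locally Lipschitz. By Step 2 and continuous dependence for ordinary differential equations, $D^\delta(x)\to0$ for $r_0$-almost every $x$. The expectation in \eqref{eq:nodes2} is at most
\[
\Big(\EE\,\frac1N\sum_i\sup_{t\le T}|X_i(t)-Y_t^\delta(X_i(0))|^2\Big)^{1/2}+\|r_0^\delta-r_0\|_{L^1}+\int D^\delta r_0.
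\]
The first two terms tend to zero by Step 1, and the third by dominated convergence.\qed

\appendix

\section{Properties of the kernel}\label{s:kernel}

\noindent Let $G_\gamma$ be the Bessel potential, defined by $\widehat G_\gamma(\xi)=(1+4\pi^2|\xi|^2)^{-\gamma/2}$. We use the following standard facts \cite{AS}. The function $G_\gamma$ is a positive even probability density, it is smooth away from the origin, and its derivatives decay exponentially at infinity. It is of class $C^2$ when $\gamma>d+2$. Finally, $|\nabla G_2|+|z||\nabla^2G_2|\le C|z|^{1-d}e^{-|z|/2}$ for $z\ne0$.

\begin{lem}\label{lem:kernel}
The kernel $L$ defined by \eqref{eq:kernel} is an even probability density of class $C^2$. With $\kappa(z)=|z|^{1-d}\jap z^{d-p}$, it satisfies
\begin{gather}
C^{-1}\jap z^{-p}\le L(z)\le C\jap z^{-p},\qquad\jap z|\nabla L(z)|+\jap z^2|\nabla^2L(z)|\le CL(z),\label{eq:K1}\\
L*L\le CL,\qquad\kappa*L\le C\jap\cdot L.\label{eq:K2}
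\end{gather}
Moreover, $z_kL=\Gamma_k*L$, where $\Gamma_k=-\gamma\,\p_kG_2+z_k\Lambda$. We have $|\Gamma_k|+|z||\nabla\Gamma_k|\le C\kappa$ for $z\ne0$. The distributions $\p_j\Gamma_k$ have bounded Fourier transforms, and the distributions $\p_j(z_l\Gamma_k)$ are functions bounded by $C\kappa$.
\end{lem}
\begin{proof}
Let $\mathcal X$ be the Banach space of $C^2$ functions on $\R^d$ with finite norm
\[
\|f\|_{\mathcal X}=\sum_{n=0}^2\sup_z\,\jap z^{p+n}|\nabla^nf(z)|.
\]
We claim that $\|f_1*f_2\|_{\mathcal X}\le C\|f_1\|_{\mathcal X}\|f_2\|_{\mathcal X}$. The required bound at points $|z|\le1$ is clear. Fix $z$ with $|z|>1$, take $\chi$ as in the proof of Lemma \ref{lem:weighted}, and write $f_1=f_1'+f_1''$ with $f_1'=\chi(4\cdot/|z|)f_1$. The function $f_1'$ is supported in $\{|y|\le|z|/2\}$, so we estimate $\nabla^n(f_1'*f_2)(z)$ by putting the derivatives on $f_2$. The function $f_1''$ vanishes on $\{|y|\le|z|/4\}$ and satisfies $\|\nabla^nf_1''\|_{L^\infty}\le C\jap z^{-p-n}\|f_1\|_{\mathcal X}$, so for the other part we put the derivatives on $f_1''$. Since $\mathcal X\subset L^1(\R^d)$, the claim follows.

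Both $G_\gamma$ and $\Lambda$ belong to $\mathcal X$. Hence the series
\[
L=e^{-1}\sum_{n\ge0}\frac1{n!}\,G_\gamma*\Lambda^{*n}
\]
converges in $\mathcal X$, and its sum is an even probability density. The term $n=1$ is bounded below by a multiple of $\jap z^{-p}$. This proves \eqref{eq:K1}, and the first bound in \eqref{eq:K2} follows from $L*L\in\mathcal X$. For the second one, note that $\kappa$ is integrable, so $\kappa*L$ is bounded. For $|z|\geq1$ we use $L(z-y)\le CL(z)$ if $|y|\le|z|/2$, and $\kappa(y)\le C\jap z^{1-p}$ otherwise.

Differentiating \eqref{eq:kernel}, we obtain
\[
\widehat{z_kL}=\frac\ii{2\pi}\,\p_k\widehat L=\Big(-\gamma\,\frac{2\pi\ii\,\xi_k}{1+4\pi^2|\xi|^2}+\widehat{z_k\Lambda}\Big)\widehat L=\widehat\Gamma_k\,\widehat L.
\]
The pointwise bounds on $\Gamma_k$ follow from those on $G_2$ and $\Lambda$. The Fourier transform of $\p_j\p_kG_2$ is bounded and $\p_j(z_k\Lambda)$ is integrable, so $\p_j\Gamma_k$ has a bounded Fourier transform. Finally, $z_l\Gamma_k=O(|z|^{2-d})$ near the origin, so its distributional gradient has no singular part there, and it is bounded by $C\kappa$.
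\end{proof}

\end{document}
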